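\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\tI}{\widetilde I}
\newcommand{\hR}{\widehat R}
\newcommand{\B}{\mathfrak B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Ire}{I^{\rm re}}
\newcommand{\Iim}{I^{\rm im}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\one}{\mathbf 1}
\newcommand{\ke}{\tilde e}
\newcommand{\kf}{\tilde f}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
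\newcommand{\res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ser}{\operatorname{Ser}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[KLR algebras for arbitrary Borcherds-Cartan data]
{Grothendieck Groups and Crystals of Khovanov-Lauda-Rouquier Algebras for Arbitrary Borcherds-Cartan Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{categorification, Khovanov-Lauda-Rouquier algebras, Hecke algebras, crystals, global bases}

\begin{abstract}
Let $R$ be the Khovanov-Lauda-Rouquier algebra that Kang, Oh and Park attached to a symmetrizable Borcherds-Cartan matrix $A=(a_{ij})$. They determined its Grothendieck group $K_0(R)$ and its crystals when no $a_{ii}$ vanishes. We determine them for every $A$, over every field and for all twisting factors. We prove that $K_0(R)\simeq U_\A^-(\tg)$ for an explicit generalized Kac-Moody algebra $\tg$, which depends on the quantum characteristics of the twisting factors. The irreducible modules over $R$ and its cyclotomic quotients form the crystals $B(\infty)$ and $B(\tilde\lambda)$ of $\tg$. We also construct every irreducible $R$-module from irreducible modules over Hecke algebras and over a Khovanov-Lauda-Rouquier algebra of Kac-Moody type. As a consequence, the canonical basis conjecture of Kang, Oh and Park is reduced to the Kac-Moody case. It holds for all twisting factors if the characteristic is zero and the parameters between real indices are the geometric ones.
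\end{abstract}

\maketitle

\section*{Introduction}

The graded algebras $R$ of Khovanov-Lauda \cite{KL09,KL11} and Rouquier \cite{R08} categorify one half of a quantum Kac-Moody algebra. That is, the Grothendieck group $K_0(R)$ of graded projective modules is the integral form $U_\A^-(\g)$ over $\A=\Z[q,q^{-1}]$. For symmetric matrices and geometric parameters in characteristic zero, the indecomposable projective modules give the canonical basis \cite{R12,VV11}. Lauda and Vazirani \cite{LV11} realized the crystals $B(\infty)$ and $B(\lambda)$ on the irreducible modules over $R$ and its cyclotomic quotients $R^\lambda$.

In \cite{KOP}, Kang, Oh and Park defined $R$ for any symmetrizable Borcherds-Cartan matrix $A=(a_{ij})_{i,j\in I}$ and any field $\F$. Their relations involve the usual polynomials $\cQ_{ij}$ and new polynomials $\cP_i$, the \emph{twisting factors}. They constructed an embedding $\Phi\colon U_\A^-(\g)\to K_0(R)$. Assuming that $a_{ii}\ne0$ for all $i$, they proved that $\Phi$ is onto and extended the theorem of Lauda and Vazirani. They left open the structure of $K_0(R)$ in the presence of isotropic simple roots, as well as the role of the $\cP_i$. They also conjectured that the indecomposable projective modules give the canonical basis when $A$ is symmetric with nonzero diagonal entries.

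Several advances have been made since then. For nonzero diagonal entries, Kang, Kashiwara and Oh \cite{KKO} categorified the modules $V(\lambda)$, and Kang, Kashiwara and Park \cite{KKP} proved the conjecture over $\mathbb C$ for the polynomials $\cP_i,\cQ_{ij}$ coming from a quiver. Tong and Wu \cite{TW1,TW2} categorified $U_\A^-(\g)$ and its crystals for every $A$ by using a different algebra. The closest work to ours is that of Kang, Kim and Tong \cite{KKT2}; see also \cite{KKT1}. They allow $a_{ii}=0$, identify $K_0(R)$ with a subalgebra of Bozec's quantum group \cite{Boz15}, and treat its canonical basis and highest weight modules. In \cite{KKT2} the matrix is symmetric, $\F=\mathbb C$, and all the polynomials are, up to sign, powers of $u-v$.

The aim of the present paper is to remove all of these restrictions. If $a_{ii}=0$, the twisting factor of \cite{KOP} is a multiple of $u-t_iv$ with $t_i\in\F^\times$. Let $\mathsf e_i$ be the least $\mathsf e\ge2$ with $1+t_i+\dots+t_i^{\mathsf e-1}=0$, or $\infty$ if there is none. Let $\tg$ be the generalized Kac-Moody algebra obtained by replacing each isotropic simple root $\alpha_i$ with a family of simple roots $l\alpha_i$, where $l\ge1$ and $\mathsf e_i\nmid l$. We prove that
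$$K_0(R)\simeq U_\A^-(\tg)$$
as $\A$-algebras, and over $\Q(q)$ as twisted bialgebras (Theorem \ref{Thm:K0}). In particular, the sufficient condition of \cite{KOP} for the surjectivity of $\Phi$ is also necessary. With a suitable definition of $\tg$, the algebra isomorphism holds even for the degenerate twisting factors excluded in \cite{KOP}. We also identify $K_0(R^\lambda)$ with $V_\A(\tilde\lambda)$ as a $U_\A^-(\tg)$-module. The action of the positive half is not considered here.

Next, let $\B(\infty)$ and $\B(\lambda)$ be the sets of irreducible graded modules over $R$ and $R^\lambda$. Again with no hypothesis on the data, we obtain isomorphisms of $\tg$-crystals (Theorems \ref{Thm:Binf} and \ref{Thm:Blambda}):
$$\B(\infty)\simeq B_{\tg}(\infty),\qquad \B(\lambda)\simeq B_{\tg}(\tilde\lambda).$$

The relations of $U_q^-(\tg)$ are derived from a construction of all irreducible $R$-modules (Theorem \ref{Thm:irr}). Giving each imaginary strand its own color produces a Khovanov-Lauda-Rouquier algebra $\hR$ of Kac-Moody type. The irreducible $R$-modules are exactly the spaces $\epsilon L\otimes D$, where $\epsilon L$ is a nonzero idempotent truncation of an irreducible $\hR$-module and $D$ is an irreducible module over a parabolic Hecke algebra determined by $L$. This settles the role of the twisting factors in the irreducible characters: $\cP_i$ has no effect when $a_{ii}<0$, and it enters only through $t_i$ when $a_{ii}=0$.

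Finally, for nonzero diagonal entries, we show that the canonical basis property for $R$ is equivalent to the same property for the relevant weights of $\hR$ (Theorem \ref{Thm:global}). Hence the conjecture of \cite{KOP} holds in characteristic zero as soon as the $\cQ_{ij}$ with \emph{both} indices real are geometric, and it holds for some nonsymmetric matrices as well (Corollary \ref{Cor:conj}). Some condition on these $\cQ_{ij}$ is needed, as the Kac-Moody example in \cite[Section 3.3]{KL09} shows.

We use several ideas from earlier work. Removing a whole block of strands of one color follows \cite{KL09,KOP} and Bozec's generalized crystals \cite{Boz16}. Lemma \ref{Lem:real} extends the jump lemma of \cite{LV11}. For symmetric groups, the polynomiality in Proposition \ref{Prop:rank1} is due to P\'erennou \cite{Per}, whose construction of generators we follow. Our imaginary strands behave much like Webster's red strands \cite{Web}, and geometric relatives of Theorem \ref{Thm:irr} can be found in \cite{KS06,LL09}.

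The sections are arranged in the following way. Section 1 collects the facts on crystals and global bases that we need. In Section 2 we recall $R$, treat the rank one case and define $\tg$. In Section 3 we classify the irreducible modules and deduce the quantum Serre relations. Section 4 contains the crystal isomorphisms. In Section 5 we compute the Grothendieck groups and compare projective modules with global bases.

\section{Quantum generalized Kac-Moody algebras and crystals}

Let $I$ be countable and let $A=(a_{ij})_{i,j\in I}$ be an integer matrix with $a_{ii}\in\{2,0,-2,-4,\dots\}$ and $a_{ij}\le0$ for $i\ne j$. We assume that $(\alpha_i|\alpha_j)=s_ia_{ij}$ is symmetric for some $s_i\in\Z_{>0}$. Put $\Ire=\{i\mid a_{ii}=2\}$, $\Iim=I\setminus\Ire$, $q_i=q^{s_i}$ and $Q^+=\bigoplus_i\Z_{\ge0}\alpha_i$. The simple coroots $h_i$ satisfy $\langle h_i,\alpha_j\rangle=a_{ij}$, and $P^+$ is the set of dominant integral weights.

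We write $f_i^{(n)}=f_i^n/[n]_i!$ for real $i$ and $f_i^{(n)}=f_i^n$ for imaginary $i$. For real $i$ and an element $u$ of weight $-\nu$ with $N=1-\langle h_i,\nu\rangle\ge1$, set
$$\Ser_i(u)=\sum_{k=0}^N(-1)^kf_i^{(N-k)}uf_i^{(k)}.$$
The $\Q(q)$-algebra $U_q^-(\g)$ has generators $f_i$ and relations
$$\Ser_i(f_j)=0\quad(i\in\Ire,\ j\ne i),\qquad f_if_j=f_jf_i\quad(a_{ij}=0).$$
It is a twisted bialgebra in which the $f_i$ are primitive. The $f_i^{(n)}$ generate the $\A$-form $U_\A^-(\g)$.

The twisted derivation $\ad_i(u)=f_iu-q^{-(\alpha_i|\nu)}uf_i$ satisfies $\ad_i^N(u)=[N]_i!\Ser_i(u)$. Hence the Leibniz rule gives
\begin{equation}\label{Eq:Leibniz}
\Ser_i(f_{j_1}\cdots f_{j_l})=0\qquad(j_1,\dots,j_l\ne i).
\end{equation}
For $\lambda\in P^+$, the irreducible module $V(\lambda)$ is the quotient of $U_q^-(\g)$ by the left ideal generated by the $f_i^{\langle h_i,\lambda\rangle+1}$ with $i$ real and the $f_i$ with $i$ imaginary and $\langle h_i,\lambda\rangle=0$. The image of $U_\A^-(\g)$ is $V_\A(\lambda)$.

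We use abstract crystals in the sense of \cite{JKKS}, recalled in \cite[Section 4.1]{KOP}, and write $\wt_i=\langle h_i,\wt\rangle$, so that $\varphi_i=\ep_i+\wt_i$. In a tensor product,
$$\ep_i(b_1\otimes b_2)=\max\{\ep_i(b_1),\ \ep_i(b_2)-\wt_i(b_1)\},$$
and the operators act as follows.
\begin{itemize}
\item $\kf_i$ acts on $b_1$ if $\varphi_i(b_1)>\ep_i(b_2)$, and on $b_2$ otherwise.
\item For real $i$, $\ke_i$ acts on $b_1$ if $\varphi_i(b_1)\ge\ep_i(b_2)$, and on $b_2$ otherwise.
\item For imaginary $i$, $\ke_i$ acts on $b_1$ if $\varphi_i(b_1)>\ep_i(b_2)-a_{ii}$, on $b_2$ if $\varphi_i(b_1)\le\ep_i(b_2)$, and by zero otherwise.
\end{itemize}
The elementary crystal $B_i=\{b_i(-n)\mid n\ge0\}$ has $\wt b_i(-n)=-n\alpha_i$ and $\kf_ib_i(-n)=b_i(-n-1)$. The value $\ep_i(b_i(-n))$ is $n$ for real $i$ and $0$ for imaginary $i$, and $\ep_j=-\infty$ for $j\ne i$.

\begin{Prop}[{\cite[Section 5]{JKKS}}]\label{Prop:recog}\
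\begin{enumerate}
\item Let $B$ be a crystal with weights in $-Q^+$ and with an element $b_0$ of weight $0$. Suppose that each $b\ne b_0$ has $\ke_ib\ne0$ for some $i$, and that there is a strict embedding $B\to B\otimes B_i$ for each $i$. Then $B\simeq B(\infty)$.
\item $B(\lambda)$ is the connected component of $\one\otimes t_\lambda\otimes c$ in $B(\infty)\otimes T_\lambda\otimes C$. Explicitly, it consists of the elements of $B(\infty)$ reached from $\one$ by steps $b\mapsto\kf_ib$ with $\varphi_i(b)+\langle h_i,\lambda\rangle>0$. These steps are its arrows, and weights are shifted by $\lambda$.
\end{enumerate}
\end{Prop}

The next facts are used only in Section \ref{Sec:global}. Let $(\ ,\ )$ be Lusztig's form, with $(f_i,f_i)=(1-q_i^2)^{-1}$.

\begin{Prop}[\cite{JKK,Kas91}; see also \cite{KOP,KS06}]\label{Prop:G}
Suppose that $a_{ii}\ne0$ for all $i$. The lower global basis $\{G(b)\mid b\in B(\infty)\}$ has the following properties.
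\begin{enumerate}
\item It is a bar-invariant $\Q[q,q^{-1}]$-basis of $\Q\otimes U_\A^-(\g)$.
\item $(G(b),G(b'))\in\delta_{bb'}+q\Q[[q]]$.
\item The $G(b)$ with $b\in\kf_i^nB(\infty)$ span $f_i^nU_q^-(\g)$. If $\ke_ib=0$, then $f_i^{(n)}G(b)\equiv G(\kf_i^nb)$ modulo $f_i^{n+1}U_q^-(\g)$.
\end{enumerate}
\end{Prop}

\section{The algebra $R$ with arbitrary twisting factors}

\subsection{Definition and basic properties}\

Let $\F$ be a field. For $i\ne j$, fix $\cQ_{ij}(u,v)=\cQ_{ji}(v,u)\in\F[u,v]$. We require it to be a combination of monomials $u^kv^l$ with $s_ik+s_jl=-(\alpha_i|\alpha_j)$, in which $u^{-a_{ij}}$ has a nonzero coefficient. Put $\cP_i=1$ for real $i$. For imaginary $i$, let $\cP_i(u,v)$ be \emph{any} homogeneous polynomial of degree $1-a_{ii}/2$, possibly zero. The setting of \cite{KOP} is the case $\cP_i(1,0)\cP_i(0,1)\ne0$.

With $\mathsf P(u,v)=\cP_i(u,v)/(u-v)$, define polynomials in $u,v,w$ by
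\begin{align*}
\overline{\cP}{}'_i&=\mathsf P(u,w)\bigl(\mathsf P(v,w)-\mathsf P(v,u)\bigr)-\mathsf P(u,v)\mathsf P(v,w),\\
\overline{\cP}{}''_i&=\mathsf P(u,w)\bigl(\mathsf P(w,v)-\mathsf P(u,v)\bigr)+\mathsf P(u,v)\mathsf P(v,w),\\
\overline{\cQ}_{ij}&=\bigl(\cQ_{ij}(u,v)-\cQ_{ij}(w,v)\bigr)/(u-w).
\end{align*}

\begin{Def}[\cite{KOP}]
Let $\alpha\in Q^+$ have height $d$. The algebra $R(\alpha)$ is generated by orthogonal idempotents $1_\bi$ with sum $1$, indexed by the words $\bi=(i_1\dots i_d)$ of weight $\alpha$, by \emph{dots} $x_1,\dots,x_d$ and by \emph{crossings} $\tau_1,\dots,\tau_{d-1}$. The dots commute with each other and with the $1_\bi$. Let $r_t=(t,t+1)$ and $\partial_tf=(r_tf-f)/(x_t-x_{t+1})$. The other relations are $\tau_t1_\bi=1_{r_t\bi}\tau_t$, $\tau_t\tau_s=\tau_s\tau_t$ for $|t-s|>1$, and
\begin{align*}
(\tau_tx_k-x_{r_t(k)}\tau_t)1_\bi&=\delta_{i_t,i_{t+1}}(\delta_{k,t+1}-\delta_{k,t})\cP_{i_t}(x_t,x_{t+1})1_\bi,\\
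\tau_t^21_\bi&=\begin{cases}\bigl(\partial_t\cP_{i_t}(x_t,x_{t+1})\bigr)\tau_t1_\bi&\text{if }i_t=i_{t+1},\\ \cQ_{i_ti_{t+1}}(x_t,x_{t+1})1_\bi&\text{otherwise},\end{cases}\\
(\tau_{t+1}\tau_t\tau_{t+1}-\tau_t\tau_{t+1}\tau_t)1_\bi&=\begin{cases}\cP_{i_t}(x_t,x_{t+2})\overline{\cQ}_{i_ti_{t+1}}1_\bi&\text{if }i_t=i_{t+2}\ne i_{t+1},\\ (\overline{\cP}{}'_{i_t}\tau_t+\overline{\cP}{}''_{i_t}\tau_{t+1})1_\bi&\text{if }i_t=i_{t+1}=i_{t+2},\\0&\text{otherwise}.\end{cases}
\end{align*}
The barred polynomials are evaluated at $(x_t,x_{t+1},x_{t+2})$. The grading is given by $\deg x_k1_\bi=2s_{i_k}$ and $\deg\tau_t1_\bi=-(\alpha_{i_t}|\alpha_{i_{t+1}})$.
\end{Def}

After a choice of reduced expressions, the elements $\tau_wx_1^{n_1}\cdots x_d^{n_d}1_\bi$ form a basis of $R(\alpha)$. In the setting of \cite{KOP} this is \cite[Proposition 2.4]{KOP}. In general, take the coefficients of the $\cP_i$ ($i\in\Iim$) to be indeterminates. The listed elements span over the resulting polynomial ring and are independent over its fraction field. So they form a basis, and remain one after specialization. Since $R(\alpha)$ is finite over the central subalgebra of symmetric polynomials, it has finitely many irreducible graded modules up to shift, all of finite dimension.

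All modules are graded, and $q$ denotes the shift raising degrees by one. A \emph{word of $M$} is a word $\bi$ with $1_\bi M\ne0$. We write $M\circ N$ for the module induced from $M\boxtimes N$, and $\res_{\beta_1,\dots,\beta_s}$ for restriction to $R(\beta_1)\otimes\dots\otimes R(\beta_s)$.

The basis yields Mackey's theorem, as in \cite[Proposition 2.18]{KL09} and \cite[Proposition 2.6]{KOP}; the $\cP_i$ only contribute terms with fewer crossings. It says that $\res_{\beta_1,\dots,\beta_s}(M_1\circ\dots\circ M_r)$ has a filtration indexed by the matrices $(\gamma_{ab})$ over $Q^+$ whose row sums are the weights of the $M_a$ and whose column sums are the $\beta_b$. A layer is obtained by restricting along the rows, inducing along the columns, and raising degrees by $-\sum_{a<a',\,b>b'}(\gamma_{ab}|\gamma_{a'b'})$. In particular, the words of $M\circ N$ are the shuffles of words of $M$ and $N$.

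If $i\ne j$ and $a_{ij}=0$, a crossing of $i$ and $j$ is invertible of degree $0$ and $\overline{\cQ}_{ij}=0$. Consequently
\begin{equation}\label{Eq:commute}
M\circ N\simeq N\circ M
\end{equation}
whenever the weights of $M$ and $N$ have disjoint, mutually orthogonal supports.

The anti-involution fixing the generators turns a left module $P$ into a right module $P^\star$. It also defines a duality on finite-dimensional modules, which commutes with restriction. The group $K_0(R)=\bigoplus_\alpha K_0(R(\alpha))$ of finitely generated projective modules is a twisted bialgebra under induction and restriction. We put $f_i=[R(\alpha_i)]$ and $f_\bi=f_{i_1}\cdots f_{i_d}=[R(\alpha)1_\bi]$, and we use the pairing
$$([P],[M])=\dim_q(P^\star\otimes_{R(\alpha)}M),\qquad\text{so that}\quad(f_\bi,[M])=\dim_q1_\bi M.$$

\subsection{The rank one algebras and the algebra $\tg$}\

For real $i$, $R(n\alpha_i)$ is the nil Hecke algebra. It has one self-dual irreducible module $L(i^n)$, which is absolutely irreducible of graded dimension $[n]_i!$. The projective cover has class $f_i^{(n)}$, and $x_n$ acts on $L(i^n)$ with nilpotency order exactly $n$ \cite[Section 2.2]{KL09}. Comparing graded dimensions gives
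\begin{equation}\label{Eq:nilHecke}
L(i)\circ L(i^n)\simeq q_i^{-n}L(i^{n+1}).
\end{equation}

For imaginary $i$, let $\xi_iu+\eta_iv$ be the linear part of $\cP_i$, and let $H_i(n)$ be the quotient of $R(n\alpha_i)$ by the dots. Since $\cP_i(0,0)=0$, the left ideal generated by the dots is two-sided. So the images $T_w$ of the $\tau_w$ form a basis of $H_i(n)$. The relations become
$$T_a^2=(\eta_i-\xi_i)T_a,\qquad T_{a+1}T_aT_{a+1}-T_aT_{a+1}T_a=\xi_i\eta_i(T_a-T_{a+1}).$$
Equivalently, the elements $g_a=T_a+\xi_i$ satisfy the braid relations and $(g_a-\xi_i)(g_a-\eta_i)=0$. We distinguish three types and attach a set $N_i\subset\Z_{>0}$ to each.
\begin{itemize}
\item \emph{Nil type}: $\xi_i=\eta_i=0$, that is, $a_{ii}<0$ or $\cP_i=0$. Then $H_i(n)$ is the nil Coxeter algebra. Put $N_i=\{1\}$.
\item \emph{Hecke type}: $\xi_i\eta_i\ne0$. Then $H_i(n)$ is the Iwahori-Hecke algebra with parameter $t_i=-\eta_i/\xi_i$. Let $\mathsf e_i\in\{2,3,\dots,\infty\}$ be its quantum characteristic, as in the introduction. Put $N_i=\{l\ge1\mid\mathsf e_i\nmid l\}$.
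\item \emph{$0$-Hecke type}: exactly one of $\xi_i,\eta_i$ is zero. Then $H_i(n)$ is the $0$-Hecke algebra. Put $N_i=\Z_{>0}$.
\end{itemize}
For real $i$ we put $N_i=\{1\}$. In the setting of \cite{KOP}, every isotropic index has Hecke type.

\begin{Def}
Set $a'_{ij}=a_{ij}$, except that $a'_{ii}=-2$ when $i$ has $0$-Hecke type. Let $\tI_i=\{i\}\times N_i$ and $\tI=\bigsqcup_i\tI_i$. We denote by $\tg$ the generalized Kac-Moody algebra with matrix
$$\tilde a_{(i,l),(j,m)}=m\,a'_{ij},$$
symmetrizers $ls_i$, and linearly independent simple roots $\tilde\alpha_\kappa$ ($\kappa\in\tI$). For $\lambda\in P^+$, let $\tilde\lambda$ be a weight with $\langle h_{(i,l)},\tilde\lambda\rangle=\langle h_i,\lambda\rangle$. We identify $(i,1)$ with $i$.
\end{Def}

Let $\mathsf M_i$ be the free monoid on $\tI_i$ if $i$ has $0$-Hecke type, and the free commutative monoid on $\tI_i$ otherwise. It is graded by $\deg(i,l)=l$. Put $K_i=\bigoplus_nK_0(R(n\alpha_i))$.

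\begin{Prop}\label{Prop:rank1}
Let $i$ be imaginary.
\begin{enumerate}
\item Every irreducible $R(n\alpha_i)$-module is absolutely irreducible. After a shift, it is self-dual and concentrated in degree $0$.
\item There are $y_{(i,l)}\in K_0(R(l\alpha_i))$, $l\in N_i$, which identify $K_i$ with the monoid algebra $\A[\mathsf M_i]$. Moreover $y_{(i,1)}=f_i$.
\item If $i$ does not have $0$-Hecke type, $\Q(q)\otimes K_i$ is generated by primitive elements $p_{(i,l)}$ of degree $l\in N_i$.
\end{enumerate}
\end{Prop}

\begin{proof}
The algebra $R(n\alpha_i)$ is nonnegatively graded. In nil type its degree zero part is local with residue field $\F$, and everything is clear. In the other types its degree zero part is $H_i(n)$. Extension of scalars then identifies $K_i$ with $\A\otimes K$, where $K=\bigoplus_nK_0(H_i(n))$. By the basis theorem, this respects induction and restriction.

In $0$-Hecke type, the irreducible modules are one-dimensional and are indexed by the set $S\subset\{1,\dots,n-1\}$ of those $a$ for which $T_a$ acts nontrivially \cite{Nor}. Let $P_S$ be their projective covers and let $y_{(i,n)}=[P_\emptyset]$. By Frobenius reciprocity, $y_{(i,l_1)}\cdots y_{(i,l_r)}$ is the sum of the $[P_S]$ over the subsets $S$ of $\{l_1,l_1+l_2,\dots,l_1+\dots+l_{r-1}\}$. Hence these products form a basis (cf.\ \cite{KT}).

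In Hecke type, write $\mathsf e=\mathsf e_i$. By Dipper and James \cite{DJ,Mat}, the irreducible $H_i(n)$-modules are absolutely irreducible, self-dual and indexed by the $\mathsf e$-regular partitions of $n$, and the decomposition matrix is unitriangular.

Lift projective modules to the Hecke algebra over $\F[[z]]$ with parameter $t_i+z$, and pass to $\F((z))$, where this algebra is split semisimple. We obtain a Hopf algebra map from $K$ to the ring $\Lambda$ of symmetric functions over $\Z$. Its matrix is the transposed decomposition matrix, so it embeds $K$ as a direct summand. By the Milnor-Moore theorem, $\Q\otimes K$ is generated by primitive elements, hence by some of the power sums $p_l$. The generating function of $\mathsf e$-regular partitions is $\prod_{l\in N_i}(1-z^l)^{-1}$. Therefore
$$K=\Lambda\cap\Q[p_l\mid l\in N_i],$$
which proves (3).

Let $\mathsf h(z)=\sum_n\mathsf h_nz^n=\exp(\sum_lp_lz^l/l)$ be the series of complete symmetric functions. Put $\mathsf h^0(z)=\sum_{\mathsf e\mid n}\mathsf h_nz^n$, read as $1$ if $\mathsf e=\infty$. Define $y_{(i,l)}\in\Lambda$ by
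$$\mathsf h(z)/\mathsf h^0(z)=1+\sum_{l\in N_i}y_{(i,l)}z^l.$$
The factor $\exp(\sum_{\mathsf e\mid l}p_lz^l/l)$ is a series in $z^{\mathsf e}$, so it cancels from this quotient. Thus $y_{(i,l)}\in K$. Since $y_{(i,l)}\equiv\mathsf h_l$ modulo products, these elements are part of a system of polynomial generators of $\Lambda$. They generate a direct summand of $\Lambda$ with the same graded rank as $K$, so they generate $K$.
\end{proof}

\subsection{Induction and restriction}\

For a nonzero module $M$, let $\ell_i(M)$ (resp.\ $\ell_i^\vee(M)$) be the largest $n$ such that a word of $M$ begins (resp.\ ends) with $i^n$. We write $P_M$ for the projective cover of an irreducible module $M$.

\begin{Lem}\label{Lem:head}\
\begin{enumerate}
\item Let $D$ and $N$ be irreducible modules over $R(n\alpha_i)$ and $R(\nu)$, with $\ell_i(N)=0$. Then $D\circ N$ has an irreducible head $D\triangleright N$, and
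$$\ell_i(D\triangleright N)=n,\qquad\res_{n\alpha_i,\nu}(D\triangleright N)=D\boxtimes N.$$
Every irreducible module arises from such a pair, unique up to shifts.
\item Every irreducible module is absolutely irreducible and has a unique self-dual shift. If $D$ and $N$ are self-dual, so is $D\triangleright N$.
\item The classes $[P_M]$ with $\ell_i(M)\ge n$ span $J_n=\sum_{m\ge n}K_0(R(m\alpha_i))K_0(R)$, and $[P_D][P_N]\equiv[P_{D\triangleright N}]$ modulo $J_{n+1}$. In particular, the $K_i$ generate $K_0(R)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) By Mackey's theorem, $\ell_i(D\circ N)=n$ and $\res_{n\alpha_i,\nu}(D\circ N)=D\boxtimes N$. This restriction is irreducible and generates $D\circ N$. So every proper submodule has zero restriction, and the sum of all proper submodules is proper. Conversely, let $M$ be irreducible with $\ell_i(M)=n$, and choose an irreducible submodule $D\boxtimes N$ of $\res_{n\alpha_i,\nu}M$. Then $\ell_i(N)=0$, and $M$ is a quotient of $D\circ N$.

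(2) The endomorphisms of $D\triangleright N$ embed into those of $D\boxtimes N$, and restriction commutes with duality. Now use (1) and induction on the height.

(3) By Frobenius reciprocity, every irreducible quotient $M$ of $P\circ P'$, with $P$ of weight $m\alpha_i$, has $\ell_i(M)\ge m$. By (1), the only summand $P_M$ of $P_D\circ P_N$ with $\ell_i(M)=n$ is $P_{D\triangleright N}$, and it occurs once. The first assertion follows by downward induction on $n$ in each weight, and the last by induction on the height.
\end{proof}

The mirror statements hold with the same proofs. For $\ell_i^\vee(N)=0$, we denote the head of $N\circ D$ by $N\triangleleft D$. Let $\B(\infty)$ be the set of isomorphism classes of self-dual irreducible modules, and let $\one$ be the one of weight $0$. The $[P_M]$, $M\in\B(\infty)$, form an $\A$-basis of $K_0(R)$ with $([P_M],[M'])=\delta_{MM'}$.

\section{Irreducible $R$-modules}

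\subsection{Reduction to Kac-Moody type}\

Call a dot $x_k1_\bi$ \emph{imaginary} if $i_k\in\Iim$. Call a crossing $\tau_t1_\bi$ \emph{singular} if $i_t,i_{t+1}$ are distinct imaginary indices with $a_{i_ti_{t+1}}\ne0$. Let $\overline R(\alpha)$ be the quotient of $R(\alpha)$ by the imaginary dots and the singular crossings.

\begin{Lem}\label{Lem:bar}
Every irreducible $R(\alpha)$-module is an $\overline R(\alpha)$-module.
\end{Lem}

\begin{proof}
Let $\mathfrak p$ be the ideal of $\bigoplus_\bi\F[x_1,\dots,x_d]1_\bi$ generated by the imaginary dots. Moving an imaginary dot through a crossing produces an error term in $\mathfrak p$, because $\cP_j(0,0)=0$ for $j\in\Iim$. Hence $R(\alpha)\mathfrak p=\mathfrak pR(\alpha)$. The lowest degree of $(R(\alpha)\mathfrak p)^k=R(\alpha)\mathfrak p^k$ tends to infinity with $k$, so this ideal kills every irreducible module.

Modulo $\mathfrak p$, all relations are homogeneous in the number of singular crossings. Indeed, the square of a singular crossing is zero, and a braid relation retains an error term only if $i_t=i_{t+2}$ is real or all three letters agree. This grading is bounded above by $\binom d2$. So the singular crossings generate a nilpotent ideal in the quotient.
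\end{proof}

Let $\widehat I$ consist of $\Ire$ together with \emph{new letters} $j[1],j[2],\dots$ for each $j\in\Iim$, and let $\pi\colon\widehat I\to I$ be the projection. For $b,c\in\widehat I$, define
$$(\alpha_b|\alpha_c)=\begin{cases}2\delta_{bc}&\text{if }\pi b=\pi c\in\Iim,\\(\alpha_{\pi b}|\alpha_{\pi c})&\text{otherwise}.\end{cases}$$
This is the bilinear form of a symmetrizable \emph{Kac-Moody} algebra $\widehat\g$. For $b\ne c$, put $\widehat\cQ_{bc}=\cQ_{bc}$ if $b,c\in\Ire$, and $\widehat\cQ_{bc}=1$ if $\pi b=\pi c$. In the remaining cases choose any polynomial $\widehat\cQ_{bc}$ that is admissible for $\widehat\g$ and depends only on $(\pi b,\pi c)$. Let $\hR$ be the resulting Khovanov-Lauda-Rouquier algebra. It does not involve the twisting factors.

Rescaling the generators $\tau_t1_\bi$ with $(i_t,i_{t+1})=(i,j)$ multiplies $\cQ_{ij}$ and $\cQ_{ji}$ by any prescribed nonzero scalar. We may therefore assume that, for $\pi b\ne\pi c$, the polynomials $\widehat\cQ_{bc}$ and $\cQ_{\pi b,\pi c}$ agree once the variables of imaginary indices are set to zero.

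Fix $\alpha=\sum_ik_i\alpha_i$. For a word $\bi$ of weight $\alpha$, form $\hat\bi$ by replacing the $a$-th occurrence of each imaginary letter $j$ with $j[a]$. All these words have the same weight $\hat\alpha$. Let $W$ be the quotient of $\hR(\hat\alpha)$ by the dots on new letters and the crossings of nonorthogonal new letters. By the proof of Lemma \ref{Lem:bar}, it has the same irreducible modules as $\hR(\hat\alpha)$. Set
$$\epsilon=\sum_\bi1_{\hat\bi},\qquad H=\bigotimes_{j\in\Iim}H_j(k_j).$$
Denote the generators of $H$ by $T_{j,a}$ ($1\le a<k_j$). Let $\epsilon_{j,a}$ be the sum of those $1_{\hat\bi}$ in which $j[a+1]$ immediately follows $j[a]$.

\begin{Prop}\label{Prop:theta}
There is an injective homomorphism of graded algebras $\theta\colon\overline R(\alpha)\to\epsilon W\epsilon\otimes H$ with $\theta(1_\bi)=1_{\hat\bi}\otimes1$, $\theta(x_k1_\bi)=x_k1_{\hat\bi}\otimes1$ and
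$$\theta(\tau_t1_\bi)=\begin{cases}1_{\hat\bi}\otimes T_{j,a}&\text{if $\hat\bi$ has $j[a],j[a+1]$ in positions $t,t+1$},\\ \tau_t1_{\hat\bi}\otimes1&\text{otherwise}.\end{cases}$$
Its image is generated by $\epsilon W\epsilon\otimes1$ and the elements $\epsilon_{j,a}\otimes T_{j,a}$.
\end{Prop}

\begin{proof}
Distant generators have commuting images. Every other relation concerns at most three adjacent letters. If no imaginary letter is repeated among them, the relation is carried to a relation of $W$. If they all equal one imaginary letter, it is carried to a relation of $H$.

There remain the braid relations on $(k,j,j)$, $(j,j,k)$ and $(j,k,j)$, where $j\in\Iim$ and $k\ne j$. They have no error term in $\overline R(\alpha)$. On $(k,j,j)$ both sides map to $\tau_{t+1}\tau_t1_{\hat\bi}\otimes T_{j,a}$, and on $(j,j,k)$ both map to $\tau_t\tau_{t+1}1_{\hat\bi}\otimes T_{j,a}$. On $(j,k,j)$ they map to $\tau_t^21_{\hat\bi}\otimes T_{j,a}$ and $\tau_{t+1}^21_{\hat\bi}\otimes T_{j,a}$, and both of these equal $\cQ_{kj}(x_{t+1},0)1_{\hat\bi}\otimes T_{j,a}$. So $\theta$ is well defined.

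In a reduced diagram from $\hat\bi$ to $\hat\bj$, two strands $j[a]$ and $j[a']$ never cross. Hence the images of the form $z\otimes1$ in the statement generate $\epsilon W\epsilon\otimes1$. This gives the description of the image.

For injectivity, take the polynomial representation of $\hR(\hat\alpha)$. There a crossing of equal letters acts by $\partial_t$, and a crossing of distinct letters acts by $r_t$ times $1$ or $\widehat\cQ$. Set the variables of the new letters to zero, and redefine the crossings of nonorthogonal new letters to act by zero. By the homogeneity noted in Lemma \ref{Lem:bar}, we get a $W$-module. Its word spaces are copies of $\F[z_1,\dots,z_m]$, where $z_a$ belongs to the $a$-th letter from $\Ire$. A crossing of two letters from $\Ire$ acts as $gr_a+g'$ with rational functions $g\ne0$ and $g'$. Every other surviving crossing acts as multiplication by a nonzero polynomial.

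The space $1_\bj\overline R(\alpha)1_\bi$ consists of sums $\sum_w\tau_wF_w1_\bi$, where $w\bi=\bj$, the diagram of $w$ has no singular crossing, and $F_w$ is a polynomial in the real dots. Such a $w$ is determined by the permutations $w'\in S_m$ and $w''\in\prod_{j\in\Iim}S_{k_j}$ that it induces. The element $\theta(\tau_w1_\bi)$ is represented by
$$(g_ww'+\text{shorter permutations})\otimes(T_{w''}+\text{shorter terms}),\qquad g_w\ne0.$$
Among the $w$ with $F_w\ne0$, choose one for which the sum of the lengths of $w'$ and $w''$ is maximal. Then the coefficient of $w'\otimes T_{w''}$ in the image of the sum is nonzero. Permutations are linearly independent over the rational functions, so the image is nonzero.
\end{proof}

For an irreducible $\hR(\hat\alpha)$-module $L$, let $H_L\subset H$ be the subalgebra generated by those $T_{j,a}$ for which $\epsilon_{j,a}L\ne0$. It is a tensor product of algebras $H_j(n)$.

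\begin{Thm}\label{Thm:irr}
Let $L$ be an irreducible $\hR(\hat\alpha)$-module with $\epsilon L\ne0$, and let $D$ be an irreducible $H_L$-module placed in degree $0$. Then $\epsilon L\otimes D$ is an irreducible $R(\alpha)$-module via $\theta$. Every irreducible $R(\alpha)$-module arises from exactly one such pair, up to isomorphism. Its character is given by
$$\dim_q1_\bi(\epsilon L\otimes D)=\dim D\cdot\dim_q1_{\hat\bi}L.$$
\end{Thm}

\begin{proof}
Since $L$ is absolutely irreducible, $\epsilon W\epsilon$ maps onto the simple algebra $\End_\F(\epsilon L)$. By Proposition \ref{Prop:theta}, the image of $\overline R(\alpha)$ in $\End_\F(\epsilon L)\otimes H$ is therefore exactly $\End_\F(\epsilon L)\otimes H_L$. Thus $\epsilon L\otimes D$ is a well-defined irreducible module, and every composition factor of $\epsilon L\otimes H$ is a shift of such a module. The action of $\epsilon W\epsilon\otimes1$ recovers $\epsilon L$, hence $L$, and then $D$ is recovered as well.

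Now let $M$ be irreducible. By Lemma \ref{Lem:bar}, a shift of $M$ is a quotient of the left module $\overline R(\alpha)\subset\epsilon W\epsilon\otimes H$. Choose a descending chain of graded left ideals $E_r$ of $\epsilon W\epsilon$, starting from the whole algebra, with irreducible successive quotients and with lowest degrees tending to infinity (the chain may end at $0$). For large $r$, the intersection $\overline R(\alpha)\cap(E_r\otimes H)$ maps to zero in the finite-dimensional module $M$. So $M$ is a composition factor of some $\epsilon L\otimes H$.
\end{proof}

\begin{Exa}
Let $a_{ii}=2$, $a_{jj}=0$, $a_{ij}=a_{ji}=-1$ and $\alpha=\alpha_i+2\alpha_j$, with $j$ of Hecke type. The support of $\hat\alpha$ has type $A_3$. Three of the four modules $L$ have $\epsilon L\ne0$, and they give the words $ijj$, $jij$ and $jji$. The algebras $H_L$ are $H_j(2)$, $\F$ and $H_j(2)$. So $R(\alpha)$ has five irreducible modules if $\mathsf e_j>2$, and three if $\mathsf e_j=2$.
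\end{Exa}

\subsection{Quantum Serre relations for $\tg$}\

\begin{Prop}\label{Prop:Serre}
Let $i\in\Ire$, $j\ne i$ and $y\in K_0(R(l\alpha_j))$. Then $\Ser_i(y)=0$ in $K_0(R)$.
\end{Prop}

\begin{proof}
In Kac-Moody type the classes of the one-strand projective modules satisfy the quantum Serre relations \cite{KL11,R08}, and hence \eqref{Eq:Leibniz}. This settles the case of real $j$.

Let $j$ be imaginary. Put $N=1-la_{ij}$ and $\bi_k=(i^{N-k}j^li^k)$. It suffices to pair $\Ser_i(y)$ with each irreducible module $M=\epsilon L\otimes D$. If all $1_{\hat\bi_k}L$ vanish, the pairing is zero. Otherwise $H_L=H_j(l)$, and $R(l\alpha_j)$ acts on $1_{\bi_k}M=1_{\hat\bi_k}L\otimes D$ through the second factor. Hence
$$(\Ser_i(y),[M])=(y,[D])\,\bigl(\Ser_i(f_{j[1]}\cdots f_{j[l]}),[L]\bigr).$$
This is zero by \eqref{Eq:Leibniz} for $\hR$.
\end{proof}

\section{The crystals $\B(\infty)$ and $\B(\lambda)$}

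\subsection{The crystal $\B(\infty)$}\

By Proposition \ref{Prop:rank1}, we can label the self-dual irreducible $R(n\alpha_i)$-modules as $D_u$, where $u$ runs over the elements of $\mathsf M_i$ of degree $n$. In Hecke type one may use Glaisher's bijection. The operators below depend on the labeling, but the theorems hold for every choice. Define a left and a right action of $\mathsf M_i$ on $\B(\infty)$ by
$$u\cdot(D_v\triangleright N)=D_{uv}\triangleright N,\qquad(N\triangleleft D_v)\cdot u=N\triangleleft D_{vu}.$$
For $\kappa\in\tI$, put $\kf_\kappa M=\kappa\cdot M$. This map is injective. Let $\ke_\kappa$ be its inverse on the image, and $0$ elsewhere. For $\kappa\in\tI_i$ and $M$ of weight $\sum_jk_j\alpha_j$, put
$$\wt_\kappa(M)=-\sum_ja'_{ij}k_j,\qquad\ep_\kappa(M)=\begin{cases}\ell_i(M)&\text{if }i\in\Ire,\\0&\text{if }i\in\Iim,\end{cases}\qquad\varphi_\kappa=\ep_\kappa+\wt_\kappa.$$
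When no $a_{ii}$ vanishes, these are the operators of \cite{KOP}, by \cite[Lemma 3.12]{KOP}.

We say that $\nu\in Q^+$ is \emph{linked to $i$} if its support contains some $k\ne i$ with $a_{ik}\ne0$.

\begin{Lem}\label{Lem:twosided}
Let $D,N,D'\in\B(\infty)$ have weights $n\alpha_j,\nu,n'\alpha_i$, with $\ell_j(N)=\ell_i^\vee(N)=0$. Assume that $i\ne j$, or that $i=j$ is imaginary and $\nu$ is linked to $i$. Then
$$\ell_i^\vee(D\triangleright N)=\ell_j(N\triangleleft D')=0,\qquad(D\triangleright N)\triangleleft D'\simeq D\triangleright(N\triangleleft D').$$
\end{Lem}

\begin{proof}
Suppose that the two vanishing statements are known. Then both modules are irreducible quotients of $Y=D\circ N\circ D'$. The restriction of any nonzero quotient of $Y$ contains $D\boxtimes N\boxtimes D'$. So it is enough to show that this graded module occurs only once in $\res_{n\alpha_j,\nu,n'\alpha_i}Y$. If $i\ne j$, all three claims follow by inspecting shuffles.

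Let $i=j$ and $a+b=n+n'$. No word of $N$ begins or ends with $i$. So in a nonzero Mackey layer of $\res_{a\alpha_i,\nu,b\alpha_i}Y$, the strands of $N$ fill the middle block. Suppose that $k$ strands of $D$ and $D'$ together pass to the opposite side of $N$. We have $(\alpha_i|\alpha_i)\le0$ and $(\alpha_i|\nu)<0$, and $D,D'$ lie in degree $0$. Hence, as an $R(\nu)$-module, the layer is a sum of modules
\begin{equation}\label{Eq:shift}
q^cN\quad\text{with}\quad c\ge-k(\alpha_i|\nu)\ge k.
\end{equation}
For $(a,b)=(n,n')$, the only layer with $k=0$ is $D\boxtimes N\boxtimes D'$. This proves the multiplicity claim.

Suppose that $X=D\triangleright N$ has $\ell_i^\vee(X)>0$. By Mackey's theorem, the module $\res_{(n-1)\alpha_i+\nu,\alpha_i}(D\circ N)$ is induced from $R((n-1)\alpha_i)\otimes R(\nu)\otimes R(\alpha_i)$. The corresponding restriction of $X$ is a nonzero quotient of it, so $\res_{(n-1)\alpha_i,\nu,\alpha_i}X\ne0$. Apply \eqref{Eq:shift} with $n'=0$ and $k=1$. All composition factors of this $R(\nu)$-module are of the form $q^cN$ with $c>0$. This is impossible, because $X$ is self-dual. The other vanishing statement is the mirror image.
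\end{proof}

For $\kappa\in\tI$, write $M=M_0\cdot\kappa^n$ with $n$ maximal. We call this the \emph{$\kappa$-decomposition} of $M$, and put $n_\kappa(M)=n$.

\begin{Lem}\label{Lem:imag}
Let $M=M_0\cdot\kappa^n$ be the $\kappa$-decomposition, and let $\kappa'\in\tI$.
\begin{enumerate}
\item Suppose that $\kappa'\ne\kappa$, or that $\kappa'=\kappa$ is imaginary and $\wt_\kappa(M_0)>0$. Then $(\kappa'\cdot M_0)\cdot\kappa^n$ is the $\kappa$-decomposition of $\kappa'\cdot M$. Moreover $\ep_{\kappa'}(M)=\ep_{\kappa'}(M_0)$, and $\ke_{\kappa'}M=0$ if and only if $\ke_{\kappa'}M_0=0$.
\item If $\kappa$ is imaginary and $\wt_\kappa(M_0)=0$, then $\kappa\cdot M=M\cdot\kappa$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\kappa\in\tI_i$ and $\kappa'\in\tI_j$, taking $\kappa'=\kappa$ in (2). Suppose first that $i\ne j$ or that the weight of $M$ is linked to $i$. Two applications of Lemma \ref{Lem:head} give $M=(D_u\triangleright N)\triangleleft D_v$ with $u\in\mathsf M_j$, $v\in\mathsf M_i$ and $\ell_j(N)=\ell_i^\vee(N)=0$. By Lemma \ref{Lem:twosided}, the left action changes only $u$ and the right action changes only $v$. This gives (1). Case (2) does not occur here.

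Otherwise $i=j$ is imaginary and the weight is not linked to $i$. Then $i$ can be moved past all other letters in the words of $M$. By \eqref{Eq:commute}, we have $M=D_u\triangleright N=N\triangleleft D_u$, where $i$ does not occur in the weight of $N$. The two actions are left and right multiplication on $u$. Write $u=u_0\kappa^n$ with $n$ maximal. Then $\wt_\kappa(M_0)=-a'_{ii}\deg u_0$. This is positive exactly when $i$ has $0$-Hecke type and $u_0\ne1$, since $u_0=1$ in nil type and $a'_{ii}=0$ in Hecke type. Both assertions are now evident in the free or free commutative monoid $\mathsf M_i$.
\end{proof}

For real $i$ and $M\in\B(\infty)$, set $\delta_i(M)=\ell_i(M)+\ell_i^\vee(M)+\wt_i(M)$.

\begin{Lem}\label{Lem:real}
Let $i$ be real and let $M=M_0\cdot i^n$ be the $i$-decomposition. Then $\delta_i(M)\ge0$.
\begin{enumerate}
\item If $\delta_i(M)>0$, then $(i\cdot M_0)\cdot i^n$ is the $i$-decomposition of $i\cdot M$.
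\item If $\delta_i(M)=0$, then $i\cdot M=M\cdot i$.
\item We have $\delta_i(M)=\max\{\varphi_i(M_0)-n,0\}$ and $\ep_i(M)=\ep_i(M_0)+\max\{n-\varphi_i(M_0),0\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $M$ have weight $\alpha$, and put $m=\ell_i(M)$ and $X=i\cdot M$. By \eqref{Eq:nilHecke} and Lemma \ref{Lem:head}, $X$ is the head of $q_i^mL(i)\circ M$. So $\ell_i^\vee(X)$ is $n$ or $n+1$.

Suppose that $\ell_i^\vee(X)=n$, say $X=X_0\triangleleft L(i^n)$. Up to shift, $X$ is a quotient of $(L(i)\circ M_0)\circ L(i^n)$. By Frobenius reciprocity, $X_0$ is a quotient of a shift of $L(i)\circ M_0$. So $X_0=i\cdot M_0$. In this case $\delta_i(X)=\delta_i(M)-1$.

Suppose that $\ell_i^\vee(X)=n+1$. Mackey's theorem and \eqref{Eq:nilHecke} give
\begin{align*}
\res_{\alpha-n\alpha_i,(n+1)\alpha_i}(q_i^mL(i)\circ M)&\simeq q_i^{m-\langle h_i,\alpha-n\alpha_i\rangle}M_0\boxtimes(L(i)\circ L(i^n))\\
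&\simeq q_i^{\delta_i(M)}M_0\boxtimes L(i^{n+1}).
\end{align*}
This module is irreducible, so it is the restriction of $X$. Self-duality forces $\delta_i(M)=0$, and then $X=M\cdot i$ and $\delta_i(X)=0$.

If $\delta_i(M)<0$, the first alternative holds for all the modules $i^k\cdot M$. Thus $\ell_i^\vee(i^k\cdot M)=n$ for all $k$. Let $\bj$ be a word of $M$, so that $(f_i^kf_\bj,[i^k\cdot M])\ne0$. By Proposition \ref{Prop:Serre}, for $j\ne i$ the element $f_i^kf_j$ is a combination of the $f_i^rf_jf_i^{k-r}$ with $r\le-a_{ij}$. Hence, for large $k$, $f_i^kf_\bj$ is a combination of monomials ending in $f_i^{n+1}$. This is a contradiction.

So $\delta_i\ge0$ everywhere. In particular, the first alternative cannot occur when $\delta_i(M)=0$. This proves (1) and (2). By the mirror statements, $M\mapsto M\cdot i$ lowers $\delta_i$ by one and fixes $\ell_i$ as long as $\delta_i>0$. After that it fixes $\delta_i=0$ and raises $\ell_i$ by one. Since $\delta_i(M_0)=\varphi_i(M_0)$, we get (3).
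\end{proof}

\begin{Thm}\label{Thm:Binf}
There is a weight function with $\wt(\one)=0$ for which the above operators make $\B(\infty)$ a $\tg$-crystal isomorphic to $B_{\tg}(\infty)$.
\end{Thm}

\begin{proof}
Choose a sequence $\kappa_1,\kappa_2,\dots$ in which every element of $\tI$ occurs infinitely often. Starting from $M^{(0)}=M$, take the successive decompositions $M^{(r-1)}=M^{(r)}\cdot\kappa_r^{n_r}$. Then $M^{(r)}=\one$ for large $r$, and we put $\wt(M)=-\sum_rn_r\tilde\alpha_{\kappa_r}$. By Lemmas \ref{Lem:imag} and \ref{Lem:real}, applying $\kf_\kappa$ raises exactly one $n_r$ by one, and this $r$ has $\kappa_r=\kappa$. So $\wt(\kf_\kappa M)=\wt(M)-\tilde\alpha_\kappa$. Also $\langle h_\kappa,\wt(M)\rangle=\wt_\kappa(M)$. Thus $\B(\infty)$ is a crystal, and it is generated from $\one$ by the $\kf_\kappa$.

Using $\kappa$-decompositions, define an injection
$$\Psi_\kappa\colon\B(\infty)\to\B(\infty)\otimes B_\kappa,\qquad M_0\cdot\kappa^n\mapsto M_0\otimes b_\kappa(-n).$$
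We claim that $\Psi_\kappa$ commutes with $\kf_{\kappa'}$ and preserves $\ep_{\kappa'}$, and that $\ke_{\kappa'}M=0$ implies $\ke_{\kappa'}\Psi_\kappa(M)=0$. For $\kappa'\ne\kappa$ this is Lemma \ref{Lem:imag}(1).

Let $\kappa'=\kappa$ be imaginary. Then $\varphi_\kappa(M_0)=\wt_\kappa(M_0)\ge0$, and $\ep_\kappa$ vanishes on both sides. If $\varphi_\kappa(M_0)>0$, use Lemma \ref{Lem:imag}(1). If $\varphi_\kappa(M_0)=0$, both operators act on the second factor. Here use Lemma \ref{Lem:imag}(2), which also shows that $\ke_\kappa M=0$ forces $n=0$.

Let $\kappa'=\kappa=i$ be real. The claims on $\kf_i$ and $\ep_i$ are Lemma \ref{Lem:real}. If $\ke_iM=0$, part (3) of that lemma gives $\ep_i(M_0)=0$ and $\varphi_i(M_0)\ge n$. Hence $\ke_i\Psi_i(M)=0$.

Since $\Psi_\kappa$ commutes with all $\kf_{\kappa'}$, it preserves weights and commutes with $\ke_{\kappa'}$ wherever the latter is nonzero. So it is a strict embedding, and Proposition \ref{Prop:recog}(1) applies.
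\end{proof}

\subsection{Cyclotomic quotients and the crystal $\B(\lambda)$}\

Let $\lambda\in P^+$, and write $\lambda_\kappa=\langle h_\kappa,\tilde\lambda\rangle$. As in \cite{KOP}, $R^\lambda(\alpha)$ is the quotient of $R(\alpha)$ by the elements $x_d^{\lambda_{i_d}}1_\bi$. Let $\pr^\lambda$ be the functor taking the largest quotient that is an $R^\lambda$-module. Let $\B(\lambda)\subset\B(\infty)$ consist of the $R^\lambda$-modules.

\begin{Lem}\label{Lem:cyc}
A module $M\in\B(\infty)$ lies in $\B(\lambda)$ if and only if $\ell_i^\vee(M)\le\lambda_i$ for all real $i$, and $\ell_i^\vee(M)=0$ for all imaginary $i$ with $\lambda_i=0$.
\end{Lem}

\begin{proof}
Imaginary dots act by zero by Lemma \ref{Lem:bar}, which gives the condition for imaginary $i$. Let $i$ be real, and let $M=M_0\triangleleft L(i^n)$ have weight $\alpha$, with $n>0$. By Mackey's theorem, $\res_{\alpha-\alpha_i,\alpha_i}M$ is generated by its subspace $M_0\boxtimes L(i^n)$. As $x_d$ is central in $R(\alpha-\alpha_i)\otimes R(\alpha_i)$, its nilpotency order on this restriction is $n$.
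\end{proof}

\begin{Thm}\label{Thm:Blambda}
The set $\B(\lambda)$, with the operators $\pr^\lambda\circ\kf_\kappa$ and $\ke_\kappa$ and the weight function $\tilde\lambda+\wt$, is isomorphic to the crystal $B_{\tg}(\tilde\lambda)$.
\end{Thm}

\begin{proof}
By Lemma \ref{Lem:cyc}, $\B(\lambda)$ is defined by the conditions $n_\kappa\le\lambda_\kappa$, where $\kappa$ is real or $\lambda_\kappa=0$. By Lemmas \ref{Lem:imag} and \ref{Lem:real}, $\kf_\kappa$ fixes $n_{\kappa'}$ for $\kappa'\ne\kappa$ and does not lower $n_\kappa$. So $\B(\lambda)\cup\{0\}$ is stable under the $\ke_\kappa$. By Proposition \ref{Prop:recog}(2) and Theorem \ref{Thm:Binf}, it remains to show that, for $M\in\B(\lambda)$,
$$\kf_\kappa M\in\B(\lambda)\iff\varphi_\kappa(M)+\lambda_\kappa>0.$$

If $\kappa=i$ is real, then $\varphi_i(M)+\lambda_i=\delta_i(M)+(\lambda_i-n_i(M))$ is a sum of two nonnegative integers. By Lemma \ref{Lem:real}, both vanish exactly when $n_i(\kf_iM)>\lambda_i$. If $\kappa$ is imaginary and $\lambda_\kappa>0$, both sides hold. If $\kappa$ is imaginary and $\lambda_\kappa=0$, then $n_\kappa(M)=0$. By Lemma \ref{Lem:imag}, $n_\kappa(\kf_\kappa M)=0$ exactly when $\varphi_\kappa(M)>0$.
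\end{proof}

\section{Categorification of $U_q^-(\tg)$ and global bases}

\subsection{The Grothendieck groups}\

We can now prove the main theorem. For real $i$, put $y_i=p_i=f_i$.

\begin{Thm}\label{Thm:K0}
Let $A$ be any symmetrizable Borcherds-Cartan matrix, let $\F$ be any field, and let the twisting factors be arbitrary.
\begin{enumerate}
\item The assignment $f_\kappa\mapsto y_\kappa$ defines an isomorphism of $\A$-algebras
$$\widetilde\Phi\colon U_\A^-(\tg)\xrightarrow{\ \sim\ }K_0(R).$$
\item If no index has $0$-Hecke type, then $f_\kappa\mapsto p_\kappa$ defines an isomorphism of twisted bialgebras $U_q^-(\tg)\simeq\Q(q)\otimes_\A K_0(R)$.
\item For $\lambda\in P^+$, the map $\widetilde\Phi$ induces an isomorphism of $U_\A^-(\tg)$-modules $V_\A(\tilde\lambda)\simeq K_0(R^\lambda)$. Here $[P]$ acts by $X\mapsto\pr^\lambda(P\circ X)$.
\end{enumerate}
\end{Thm}

\begin{proof}
The $y_\kappa$ satisfy the Serre relations of $\tg$ by Proposition \ref{Prop:Serre}. If $\tilde a_{(i,l),(j,m)}=0$, then either $i\ne j$ and \eqref{Eq:commute} applies, or $i=j$ and $K_i$ is commutative. So we obtain a homomorphism $U_q^-(\tg)\to\Q(q)\otimes_\A K_0(R)$. It maps $U_\A^-(\tg)$ onto $K_0(R)$, by Proposition \ref{Prop:rank1}(2) and Lemma \ref{Lem:head}(3).

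Grade $U_q^-(\tg)$ by $Q^+$, giving $f_{(i,l)}$ the degree $l\alpha_i$. The component of degree $\alpha$ has finite dimension, equal to the number of elements of $B_{\tg}(\infty)$ of that degree. By Theorem \ref{Thm:Binf}, this number is the rank of $K_0(R(\alpha))$. So the homomorphism is injective, which proves (1). The same argument applies to the $p_\kappa$ over $\Q(q)$. Since they are primitive, we get (2).

The functor $\pr^\lambda$ gives a surjection of $K_0(R)$-modules $K_0(R)\to K_0(R^\lambda)$. Its kernel is spanned by the $[P_M]$ with $M\notin\B(\lambda)$. Apply Lemma \ref{Lem:cyc} and the mirror of Lemma \ref{Lem:head}(3). Over $\Q(q)$, the kernel is the left ideal generated by the $f_i^{\lambda_i+1}$ with $i$ real and the $y_\kappa$ with $\kappa$ imaginary and $\lambda_\kappa=0$. This is the ideal defining $V(\tilde\lambda)$. As $K_0(R^\lambda)$ is free over $\A$, (3) follows.
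\end{proof}

\begin{Cor}
The map $\Phi\colon U_\A^-(\g)\to K_0(R)$ is an isomorphism if and only if $\cP_i=0$ whenever $a_{ii}=0$. In the setting of \cite{KOP}, this means that no $a_{ii}$ vanishes.
\end{Cor}

\begin{proof}
If the condition holds, then $\tg=\g$ and $\widetilde\Phi=\Phi$. Otherwise some $N_i$ contains an $l>1$, and $K_0(R(l\alpha_i))$ has rank greater than one.
\end{proof}

\subsection{Projective modules and global bases}\label{Sec:global}\

From now on, assume that $a_{ii}\ne0$ for all $i$, and identify $K_0(R)$ with $U_\A^-(\g)$. Lusztig's form becomes $([P],[P'])=\dim_q(P^\star\otimes_RP')$ \cite[Section 3.1]{KOP}. This is a Laurent series with nonnegative integer coefficients. For $M\in\B(\infty)$, the constant term of $([P_M],[P_M])$ is at least $1$, because $P_M$ maps onto $M$. The expansion
\begin{equation}\label{Eq:expand}
f_\bi=\sum_{M\in\B(\infty)}\dim_q(1_\bi M)\,[P_M]
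\end{equation}
has bar-invariant coefficients, and the $f_\bi$ span $U_q^-(\g)$. Hence each $[P_M]$ is bar-invariant. The following is a version of the standard criterion by almost orthonormality.

\begin{Lem}\label{Lem:norm}
Let $Q'\subset Q^+$ be closed under passing to smaller elements. The $[P_M]$ with weights in $Q'$ form the lower global basis in these weights if and only if they all satisfy $([P_M],[P_M])\in1+q\Z[[q]]$.
\end{Lem}

\begin{proof}
Necessity is Proposition \ref{Prop:G}(2). For sufficiency, write $M=D\triangleright N$ with $\ell_i(M)=n>0$. By induction on the height, $[P_N]=G(b)$ for some $b$. By Lemma \ref{Lem:head}(3) and Proposition \ref{Prop:G}(3), we have $\ke_ib=0$ and $[P_M]\equiv G(\kf_i^nb)$ modulo $f_i^{n+1}U_q^-(\g)$. Thus $[P_M]=\sum_{b'}c_{b'}G(b')$ with bar-invariant $c_{b'}\in\Q[q,q^{-1}]$, one of which is $1$.

Let $q^{-r}$ be the lowest power occurring in the $c_{b'}$. By Proposition \ref{Prop:G}(2), the coefficient of $q^{-2r}$ in $([P_M],[P_M])$ is the sum of the squares of the coefficients of $q^{-r}$ in the $c_{b'}$. So $r=0$, and all the other $c_{b'}$ vanish.
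\end{proof}

\begin{Thm}\label{Thm:global}
Assume that $a_{ii}\ne0$ for all $i$. The following are equivalent.
\begin{enumerate}
\item The $[P_M]$, $M\in\B(\infty)$, form the lower global basis of $U_q^-(\g)$.
\item For every $\alpha\in Q^+$, the projective covers of the self-dual irreducible $\hR(\hat\alpha)$-modules form the lower global basis of $U_q^-(\widehat\g)_{-\hat\alpha}$.
\end{enumerate}
In particular, the validity of {\rm(1)} does not depend on the $\cP_i$, or on the $\cQ_{ij}$ with an imaginary index.
\end{Thm}

\begin{proof}
All imaginary indices have nil type. By Theorem \ref{Thm:irr}, the elements of $\B(\infty)$ of weight $\alpha$ are therefore the nonzero modules $\epsilon L$ with $L$ self-dual. By \eqref{Eq:expand}, the linear map $[P_{\epsilon L}]\mapsto[P_L]$ sends $f_\bi$ to $f_{\hat\bi}$.

The group $\Sigma=\prod_{j\in\Iim}S_{k_j}$ acts on $\hR(\hat\alpha)$ by renumbering the new letters. A permutation carrying $\bj$ to $\bi$ carries $\hat\bj$ to $\sigma\hat\bi$ for a unique $\sigma=(\sigma_j)\in\Sigma$. Its degree in $R$ exceeds its degree in $\hR$ by
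$$d(\sigma)=-\sum_{j\in\Iim}\operatorname{length}(\sigma_j)(\alpha_j|\alpha_j),$$
which is positive for $\sigma\ne1$. The bases of the two algebras therefore give
$$(f_\bi,f_\bj)=c\sum_{\sigma\in\Sigma}q^{d(\sigma)}(f_{\sigma\hat\bi},f_{\hat\bj}),\qquad c=\prod_{j\in\Iim}\Bigl(\frac{1-q^2}{1-q_j^2}\Bigr)^{k_j}\in1+q\Z[[q]].$$
By bilinearity,
\begin{equation}\label{Eq:forms}
([P_{\epsilon L}],[P_{\epsilon L}])=c\sum_{\sigma\in\Sigma}q^{d(\sigma)}([P_{\sigma L}],[P_L]).
\end{equation}

If (2) holds, the right side lies in $1+q\Z[[q]]$, and (1) follows from Lemma \ref{Lem:norm}. Conversely, suppose that (1) holds. All terms of the sum in \eqref{Eq:forms} have nonnegative coefficients, so $([P_L],[P_L])\in1+q\Z[[q]]$ whenever $\epsilon L\ne0$. Any irreducible $\hR$-module in whose weight no new letter is repeated takes this form after renumbering. Lemma \ref{Lem:norm}, applied to $\hR$ and this set of weights, gives (2).
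\end{proof}

\begin{Cor}\label{Cor:conj}
Let $\F$ have characteristic zero and let $a_{ii}\ne0$ for all $i$. Assume that $s_i=1$ for all real $i$, and that $\cQ_{ij}\in\F^\times(u-v)^{-a_{ij}}$ for all distinct real $i,j$. Then, for all twisting factors and all choices of the remaining $\cQ_{ij}$, the classes $[P_M]$ form the lower global basis of $U_q^-(\g)$.
\end{Cor}

\begin{proof}
The Cartan matrix of $\widehat\g$ is symmetric, and we may choose every $\widehat\cQ_{bc}$ to be a multiple of a power of $u-v$. After rescaling crossings, $\hR$ is the algebra attached to a quiver without loops, and it is defined over $\Q$. By Lemma \ref{Lem:head}(2), its irreducible characters are the same over $\Q$, $\F$ and $\mathbb C$. Over $\mathbb C$, condition (2) of Theorem \ref{Thm:global} is the theorem of Varagnolo-Vasserot \cite{VV11} and Rouquier \cite{R12}.
\end{proof}

The hypothesis on the $s_i$ covers all symmetric matrices. It also covers nonsymmetric ones such as $\left(\begin{smallmatrix}2&-2\\-1&-2\end{smallmatrix}\right)$.

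\end{document}
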